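\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[Singularities under critical structural damping]
{Finite time singularities for quasilinear wave equations with critical structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the scalar equation
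$\pd_t^2u+\eta(-\Delta)^{1/2}\pd_tu=\dv DW(\nabla u)$ with a smooth, uniformly convex energy $W$. The damping has the same scaling as the elastic force, and the linearized equation is parabolic. We show that global regularity nevertheless fails in every dimension $d\geq2$ and for every damping coefficient $\eta>0$. We first construct an isotropic energy, equal to $|p|^2/2$ near the origin, for which the equation has a smooth backward self-similar solution. We then prove that some smooth, compactly supported initial data, with no external force, generate a solution whose gradient stays bounded and becomes discontinuous in finite time. For weak damping, the Hessian of $W$ can be taken arbitrarily close to the identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Settings}
Let $d\geq2$ and $\Lambda=(-\Delta)^{1/2}$ on $\R^d$. For smooth functions with bounded second derivatives and at most logarithmic growth, we use the formula
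\begin{equation}\label{lam}
\Lambda f(x)=\frac{C_d}{2}\int_{\R^d}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{d+1}}\,dy,
\end{equation}
where $C_d>0$ is such that $\Lambda e^{ik\cdot x}=|k|e^{ik\cdot x}$. We write $\omega=x/|x|$, and $B_r$ is the ball of radius $r$ centered at the origin.

A function $W\in C^\infty(\R^d)$ is called \emph{admissible} if $DW(0)=0$, its derivatives of order at least two are bounded, and $D^2W\geq c_0I$ for some $c_0>0$. Given such a function and $\eta>0$, we consider the Cauchy problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
\pd_t^2u+\eta\Lambda\pd_tu=\dv DW(\nabla u), & t>0,\ x\in\R^d,\\
u(0,\cdot)=u_0,\quad \pd_tu(0,\cdot)=u_1. &
\end{array}\right.
\end{equation}
The equation is invariant under $u\mapsto\lambda^{-1}u(\lambda t,\lambda x)$, and its solutions satisfy
$$
\frac{d}{dt}\int_{\R^d}\Big(\frac12|\pd_tu|^2+W(\nabla u)-W(0)\Big)dx=-\eta\norm{\Lambda^{1/2}\pd_tu}_{L^2}^2 .
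$$
The question addressed here is whether this damping keeps all solutions with smooth data smooth for all times. We prove that it does not.

\subsection{Motivations and earlier work}
Damping terms $(-\Delta)^\sigma\pd_tu$ were proposed in \cite{CR} as models of structural damping. The value $\sigma=1/2$ gives an attenuation proportional to the frequency. It appears in the acoustics of lossy media \cite{CH}, and it is the effect of a viscous fluid on an elastic membrane \cite{KC}. It is also the threshold of the linear theory, since the associated semigroup is analytic for $1/2\leq\sigma\leq1$ and is not analytic for $\sigma<1/2$ \cite{CT}.

Without damping, quasilinear wave equations develop shocks \cite{La}. For $\sigma=1$, large data generate global smooth solutions in one dimension \cite{GMM}; for several dimensions we refer to \cite{Pe,KZ}. For the Kirchhoff equation, whose wave speed depends only on time, global existence in the energy space is proved in \cite{GG} when $\sigma>1/2$. A related scale invariant model, in which the damping comes from a power law memory, is treated in \cite{Gr,GLP}. There, large data regularity is obtained in one dimension under restrictions on the order of the kernel or on the ellipticity ratio.

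For scalar equations of first order, critical dissipation is known to prevent singularities. This holds for the Burgers equation in one and in several dimensions \cite{KNS,CC}, for the surface quasi-geostrophic equation \cite{KNV,CV}, and for Hamilton--Jacobi equations \cite{Si}. All these proofs use a maximum principle, which is not available for \eqref{eq1}. In the opposite direction, singularities of dissipative equations have been constructed in regimes where the dissipation disappears in self-similar variables \cite{MRRS,OP}. In the problem \eqref{eq1}, the damping has the same size at all scales. To our knowledge, its global regularity for large data was undecided.

\subsection{Definition of solutions}

\begin{defn}\label{d1}
A smooth solution of \eqref{eq1} on $[0,T)$ is a solution which belongs to $C^\infty([0,T);H^r(\R^d))$ for every $r\geq0$.
\end{defn}

In the unknowns $(\nabla u,\pd_tu)$, the equation with $\eta=0$ is a hyperbolic system with symmetrizer $\operatorname{diag}(D^2W(\nabla u),1)$. The term $\eta\Lambda\pd_tu$ commutes with derivatives and contributes a nonnegative dissipation to each energy identity. Hence the classical energy method (\cite{Ka}, \cite[Chapter 2]{Ma}) gives the following statement.

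\begin{prop}\label{p0}
For $u_0,u_1\in\bigcap_rH^r(\R^d)$, problem \eqref{eq1} has a unique maximal smooth solution, defined on an interval $[0,T^+)$. If $T^+<\infty$, then
$$
\int_0^{T^+}\big(\norm{\nabla^2u}_{L^\infty}+\norm{\nabla\pd_tu}_{L^\infty}\big)dt=\infty .
$$
The lifespan $T^+$ is lower semicontinuous with respect to the data, and the solution depends continuously on the data on compact subintervals of $[0,T^+)$.
\end{prop}

By uniqueness, radial data generate radial solutions when $W$ is radial.

\subsection{Self-similar solutions}
Our first result provides the energy and the profile of the singularity.

\begin{thm}\label{t1}
Let $d\geq2$ and $\kappa>0$. There is $\eta_0=\eta_0(d,\kappa)>0$ with the following property. For every $\eta>0$, there exist a radial admissible function $W$ and a function $u_*\in C^\infty((-\infty,0)\times\R^d)$ such that:
\begin{enumerate}
\item[(i)] $W(p)=|p|^2/2$ near $p=0$, and
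$$
I\leq D^2W\leq(1+\kappa)\max\big(1,\eta^2/\eta_0^2\big)\,I\quad\text{on }\R^d;
$$
\item[(ii)] $u_*$ satisfies the equation in \eqref{eq1} at every point;
\item[(iii)] $\nabla u_*(t,x)=V(|x|/|t|)\,\omega$, where $V$ is smooth and odd, and has a finite limit $V_\infty>0$ at $+\infty$.
\end{enumerate}
\end{thm}

\subsection{Blow-up for compactly supported data}
The solution $u_*$ has infinite energy. Our main result shows that the same singularity is produced by localized data.

\begin{thm}\label{t2}
Let $d\geq2$ and $\eta>0$, and let $W$ and $V$ be the functions constructed in Theorem \ref{t1}. There exist radial $u_0,u_1\in C_c^\infty(\R^d)$ such that the smooth solution $u$ of \eqref{eq1} has a finite lifespan $T$. As $t\to T$, the difference
$$
\nabla u(t,x)-V\Big(\frac{|x|}{T-t}\Big)\omega
$$
converges uniformly on $\R^d$ to a bounded continuous vector field which vanishes at the origin. In particular, $\nabla u$ is bounded on $[0,T)\times\R^d$, and
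$$
\lim_{t\to T}\nabla u(t,x)=V_\infty\,\omega+o(1)\quad(x\to0),\qquad
\liminf_{t\to T}\,(T-t)\norm{\nabla^2u(t)}_{L^\infty}>0 .
$$
\end{thm}

\begin{rmk}
By scaling, the pair $(\nabla u_0,u_1)$ can be taken arbitrarily small in $H^r(\R^d)$ for any $r<d/2$. In particular, the energy of the solution can be arbitrarily small.
\end{rmk}

\subsection{Comments on the results}
Theorems \ref{t1} and \ref{t2} cover two different regimes. When $\eta\leq\eta_0$, we have $I\leq D^2W\leq(1+\kappa)I$, so the equation is uniformly close to a linear one. When $\eta$ is large, the linearization at rest is overdamped, and the solution still blows up.

The singularity is a converging spherical front which moves faster than the linear waves. Its amplitude is sustained by geometric focusing, and this is where $d\geq2$ is used. Without damping, the material ahead of the front would be at rest. The damping is nonlocal and creates a precursor there. The key point of the proof is that, to first order in the damping, this precursor is a power series with positive coefficients. The profile is therefore increasing across the front, and the stress law can be read off from it.

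Building an equation from a prescribed singular solution is a classical method for elliptic and parabolic systems, see \cite{Ne,SY,Mo}. The passage from a self-similar profile to localized data, by removing finitely many unstable directions with Brouwer's theorem, follows a scheme used in \cite{BK,MZ,CRS,MRRS}.

Our energy $W$ is constructed and depends on $\eta$. We make no claim about a prescribed stress law, about stability of the singularity under all perturbations, or about the case $d=1$.

\subsection{Outline}
Theorem \ref{t1} is proved in Section 2. In Section 3 we study perturbations of $u_*$ over one dyadic time interval. Section 4 contains the proof of Theorem \ref{t2}.

\section{Proof of Theorem \ref{t1}}

\subsection{Preliminary lemmas}
Choose $\delta\in(0,1/2]$ such that $(1+\delta)(1+2\delta)^2\leq1+\kappa$, and put
$$
\xi_1=1+\delta,\qquad \xi_2=1+2\delta\leq2 .
$$
The first lemma is the standard kernel estimate obtained by dyadic decomposition, see \cite[Chapter VI, \S4]{St}.

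\begin{lem}\label{l1}
Let $r>-d$ and let $a\in C^\infty(\R^d\setminus\{0\})$ satisfy $|\pd^\beta a(k)|\leq A_\beta|k|^{r-|\beta|}$ for all $\beta$. Then $|\cF^{-1}a(x)|\leq C|x|^{-d-r}$ for $x\neq0$, where $C$ depends on $d$, $r$ and finitely many $A_\beta$.
\end{lem}

For $c\in[0,1]$ we introduce the operator
$$
\cD Y=(\xi^2-c^2)Y'-c^2\,\frac{d-1}{\xi}\,Y .
$$

\begin{lem}\label{l2}
Let $c\in[0,1]$ and $Y\in C^\infty([0,\xi_1))$ with $Y(0)=0$. Suppose that
$$
\cD Y=\sum_{j\geq0}h_j\xi^{2j}\quad\text{on }(0,\xi_1),
$$
where the series converges and $h_j\geq0$ for $j\geq1$. Then $Y'\geq h_1$ on $[0,\xi_1)$. If $h_j=0$ for all $j\geq1$, then $Y=0$ and $h_0=0$.
\end{lem}

\begin{proof}
For an odd power series, we have
\begin{equation}\label{rec}
\cD\sum_{j\geq0}v_j\xi^{2j+1}=-c^2d\,v_0+\sum_{j\geq1}\big((2j-1)v_{j-1}-c^2(2j+d)v_j\big)\xi^{2j}.
\end{equation}
Let $a_0=1$ and $a_j=\prod_{i=1}^j\frac{2i-1}{2i+d}$. Then $a_j$ is comparable to $(1+j)^{-(d+1)/2}$.

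We start with the last assertion, so that $\cD Y=h_0$. It is clear if $c=0$. Let $c>0$. On each side of $\xi=c$, the solutions of $\cD Y=0$ are the multiples of $|1-c^2\xi^{-2}|^{(d-1)/2}$, which is unbounded near $0$. Thus \eqref{rec} gives
$$
Y(\xi)=-\frac{h_0}{cd}\sum_{j\geq0}a_j(\xi/c)^{2j+1},\qquad 0\leq\xi<c .
$$
The derivative of order $d$ of this sum tends to $+\infty$ as $\xi\uparrow c$. Since $Y$ is smooth near $c<\xi_1$, we get $h_0=0$ and $Y=0$ on $[0,c]$. On $(c,\xi_1)$, $Y$ is a multiple of $(1-c^2\xi^{-2})^{(d-1)/2}$ which vanishes to infinite order at $c$. Hence $Y=0$.

In the general case we set
$$
v_j=a_j\sum_{i>j}\frac{c^{2(i-j-1)}\,h_i}{(2i+d)\,a_i}\geq0,\qquad \widetilde Y(\xi)=\sum_{j\geq0}v_j\xi^{2j+1},
$$
with the convention $0^0=1$. For every $\rho\in(1,\xi_1)$ we have $h_i\leq C_\rho\rho^{-2i}$. Hence the numbers $v_j$ are finite and $\widetilde Y$ converges for $|\xi|<\xi_1$. Since $(2j-1)a_{j-1}=(2j+d)a_j$, we have $(2j-1)v_{j-1}-c^2(2j+d)v_j=h_j$ for $j\geq1$. By \eqref{rec}, $\cD(Y-\widetilde Y)$ is constant, so $Y=\widetilde Y$ by the first part. Therefore $Y'\geq v_0\geq h_1$.
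\end{proof}

\subsection{Construction of the solution}
We work with the normalized equation
\begin{equation}\label{eq2}
Lu=\dv N(\nabla u),\qquad L=\pd_t^2+\eta\Lambda\pd_t-c^2\Delta,\qquad N(p)=\fn(|p|)\frac{p}{|p|},
\end{equation}
where $(c,\eta)\in[0,1]^2$ and the function $\fn$ is to be found. Arbitrary damping coefficients are recovered at the end by a change of time. The proof has four steps.

\medskip
\textbf{Step 1.} We solve the linear equation with a prescribed self-similar source. Fix a smooth nondecreasing function $n$ such that $n=0$ on $[0,\xi_1]$, $n>0$ on $(\xi_1,\infty)$ and $n=1$ on $[\xi_2,\infty)$. Let
$$
q(x)=\dv\big(n(|x|)\omega\big)=n'(|x|)+\frac{d-1}{|x|}\,n(|x|).
$$
We identify radial functions with their profiles. Denote by $\cS$ the space of smooth functions on $[0,\infty)$ which decrease rapidly together with all their derivatives.

The function $q-(d-1)|x|^{-1}$ is radial, integrable and compactly supported, and the Fourier transform of $|x|^{-1}$ is a multiple of $|k|^{1-d}$. Moreover, $\pd^\beta(x^\gamma q)$ is integrable when $|\beta|\geq|\gamma|+d$. Consequently
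$$
\widehat q(k)=|k|^{1-d}\nu(|k|)\quad\text{with }\nu\in\cS .
$$
Let $g$ be the solution of
\begin{equation}\label{g}
g''+\eta g'+c^2g=0,\qquad g(0)=0,\quad g'(0)=1,
\end{equation}
and define
$$
\phi(\rho)=\int_0^\infty g(y)\,\nu(\rho+y)\,dy .
$$
We have $|g'|\leq1$ and $|g(y)|\leq y$ for $y\geq 0$. Also $\pd_\eta g=-g*g'$ and $\pd_\eta^2g=2\,g*g'*g'$, where $*$ is the convolution on $(0,\infty)$. It follows that $\phi$, $\pd_\eta\phi$ and $\pd_\eta^2\phi$ are continuous functions of $(c,\eta)\in[0,1]^2$ with values in $\cS$. Integration by parts gives
\begin{equation}\label{phi}
\phi''-\eta\phi'+c^2\phi=\nu .
\end{equation}

For $\tau=-t>0$, we set
$$
u_*(t,x)=\frac1{(2\pi)^d}\int_{\R^d}\Big(\cos(k\cdot x)\,\phi(\tau|k|)-\mathbf 1_{|k|<1}\big(\phi(0)+\tau|k|\phi'(0)\big)\Big)\frac{dk}{|k|^{d+1}} .
$$
The integral converges absolutely and defines a smooth function, radial in $x$. For $j+|\beta|\geq2$,
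$$
\pd_\tau^j\pd_x^\beta u_*=\cF^{-1}\big((ik)^\beta|k|^{j-d-1}\phi^{(j)}(\tau|k|)\big).
$$
Estimating this integral directly, and also by Lemma \ref{l1}, we obtain
\begin{equation}\label{dec}
|\pd_t^j\pd_x^\beta u_*(t,x)|\leq C_{j,\beta}\,(|t|+|x|)^{1-j-|\beta|},\qquad j+|\beta|\geq2 .
\end{equation}
By integration, $|\pd_tu_*|+|\nabla u_*|\leq C\big(1+|\log(|t|+|x|)|\big)$, and $u_*$ is bounded on bounded subsets of $(-\infty,0)\times\R^d$. From \eqref{lam} and Fubini's theorem, $\Lambda\pd_\tau u_*=\cF^{-1}(|k|^{1-d}\phi'(\tau|k|))$. Hence \eqref{phi} yields
\begin{equation}\label{lin}
Lu_*=\tau^{-1}q(x/\tau)=\dv\big(n(|x|/\tau)\,\omega\big).
\end{equation}

In polar coordinates we find $\nabla u_*=V(|x|/\tau)\,\omega$, where
$$
V(\xi)=\int_0^\infty\phi(\rho)\,\mathcal J(\rho\xi)\,\frac{d\rho}{\rho},\qquad
\mathcal J(r)=-\frac1{(2\pi)^d}\int_{S^{d-1}}\theta_1\sin(r\theta_1)\,d\theta .
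$$
The function $\mathcal J$ is odd and has bounded derivatives. Since $d\geq2$, it satisfies $|\mathcal J(r)|\leq C\min(r,r^{-1/2})$ for $r>0$. Thus $V$ is smooth and odd, $\norm{V}_{L^\infty}\leq C\norm{\phi}_{L^\infty}$, and $V$ tends to $\phi(0)\int_0^\infty \mathcal J(r)\,dr/r$ at $+\infty$. Let $V_0$ and $V_1$ be the values of $V$ and $\pd_\eta V$ at $\eta=0$. They are smooth, and they depend continuously on $c$ in $C^1([0,3])$. Uniformly in $c\in[0,1]$,
\begin{equation}\label{exp}
\norm{V-V_0-\eta V_1}_{C^1([0,3])}\leq C\eta^2,\qquad \norm{V-V_0}_{L^\infty(0,\infty)}\leq C\eta .
\end{equation}

The radial derivative of $\pd_\tau^2u_*$ at $\tau=1$ equals $(\xi^2V')'$. Hence $\pd_\tau^2u_*=\xi^2V'+\mu$ at $\tau=1$, with a constant $\mu$. Equation \eqref{lin} becomes
\begin{equation}\label{ode}
\cD V+\mu=q+\eta H,\qquad H=\Lambda\pd_\tau u_*\big|_{\tau=1}.
\end{equation}
Here $\mu$ and $H$ are differentiable in $\eta$, by their Fourier representations.

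\medskip
\textbf{Step 2.} We determine the signs of $V_0'$ and $V_1'$. Take $\eta=0$ in \eqref{ode}. Since $q=0$ on $[0,\xi_1]$, Lemma \ref{l2} shows that $V_0=0$ on $[0,\xi_1]$ and that $\mu=0$ for $\eta=0$. For $\xi\geq\xi_1$, we then have
$$
(\xi^2-c^2)V_0'=q+c^2\,\frac{d-1}{\xi}\,V_0,\qquad V_0(\xi_1)=0 .
$$
As $q>0$ on $(\xi_1,\infty)$, this gives $V_0\geq0$ and
\begin{equation}\label{v0}
V_0'\geq\frac{q}{\xi^2-c^2}\geq\frac{n'}{\xi^2-c^2},\qquad\xi\geq\xi_1 .
\end{equation}

For $\eta=0$ and $\tau=1$, the function $\pd_\tau u_*$ equals $-P$ up to a constant, where $P(x)=\int_0^{|x|}rV_0'(r)\,dr$. This function vanishes in $\overline{B_{\xi_1}}$ and is positive outside. By \eqref{lam}, the value $H_0$ of $H$ at $\eta=0$ is
$$
H_0(x)=C_d\int_{|y|>\xi_1}\frac{P(y)}{|x-y|^{d+1}}\,dy,\qquad|x|<\xi_1 .
$$
The mean of $|x-y|^{-d-1}$ over the sphere $|x|=\xi$ is an even holomorphic function of $\xi$ in the disc $|\xi|<|y|$. Its coefficient of order $2j$ is a positive multiple of $\Delta^j|y|^{-d-1}$. This coefficient is positive, because $\Delta|y|^{-a}=a(a+2-d)|y|^{-a-2}$. Since $H_0$ is radial, monotone convergence gives
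$$
H_0(\xi)=\sum_{j\geq0}h_j\xi^{2j}\quad\text{for }0\leq\xi<\xi_1,\qquad h_j>0 .
$$
Differentiating \eqref{ode} with respect to $\eta$ at $\eta=0$, we see that $\cD V_1-H_0$ is constant. Lemma \ref{l2} gives $V_1'\geq h_1>0$ on $[0,\xi_1]$, for each $c\in[0,1]$. By continuity and compactness, there are $\gamma>0$ and $\xi_1'\in(\xi_1,\xi_2)$ such that
\begin{equation}\label{v1}
V_1'\geq\gamma\quad\text{on }[0,\xi_1'],\quad\text{for all }c\in[0,1].
\end{equation}

\medskip
\textbf{Step 3.} We claim that there is $\eta_0\in(0,1]$ such that, for $c\in[0,1]$ and $0<\eta\leq\eta_0$,
\begin{equation}\label{mon}
V'>0\quad\text{and}\quad V'\geq\frac{V_0'}{1+\delta}\qquad\text{on }[0,3],
\end{equation}
\begin{equation}\label{gap}
V(\xi)\geq V(\xi_2)+\gamma_0\quad\text{for }\xi\geq3,\qquad\text{where }\gamma_0=\frac1{30}.
\end{equation}
On $[0,\xi_1']$, \eqref{exp} and \eqref{v1} give $V'\geq V_0'+\eta\gamma/2$ for small $\eta$. On $[\xi_1',3]$, \eqref{v0} gives $V_0'\geq q/9$, which has a positive lower bound independent of $c$. Together with \eqref{exp}, this proves \eqref{mon}. Next, $q\geq1/3$ on $[2,3]$. Hence $V_0(\xi)-V_0(\xi_2)\geq1/27$ for $\xi\geq3$, and \eqref{gap} follows from \eqref{exp}.

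\medskip
\textbf{Step 4.} We define the stress law. Let $c\in(0,1]$ and $0<\eta\leq\eta_0$. By \eqref{mon}, $V$ is a diffeomorphism from $[0,3]$ onto $[0,V(3)]$. We put
$$
\fn=n\circ V^{-1}\ \text{ on }[0,V(3)],\qquad \fn=1\ \text{ on }[V(\xi_2),\infty).
$$
The two definitions agree where they overlap. The function $\fn$ is smooth and nondecreasing, and it vanishes near $0$. By \eqref{gap}, $\fn(V(\xi))=n(\xi)$ for all $\xi\geq0$, and the limit of $V$ is positive. Therefore \eqref{lin} shows that $u_*$ solves \eqref{eq2}.

From \eqref{v0} and \eqref{mon} we get $0\leq\fn'\leq(1+\delta)(\xi_2^2-c^2)$. The function
$$
W_c(p)=\frac{c^2}{2}|p|^2+\int_0^{|p|}\fn(r)\,dr
$$
is admissible, and $DW_c(p)=c^2p+N(p)$. The eigenvalues of its Hessian are $c^2+\fn'(|p|)$ and $c^2+\fn(|p|)/|p|$. They lie in $[c^2,1+\kappa]$.

Finally, if $u$ solves \eqref{eq2}, then $u(t/c,x)$ solves the equation in \eqref{eq1} with energy $W_c/c^2$ and damping coefficient $\eta/c$. Given any coefficient $\widetilde\eta>0$, we choose $c=\min(1,\eta_0/\widetilde\eta)$ and $\eta=c\widetilde\eta$. This proves Theorem \ref{t1}, with the profile $V(c\,\cdot)$. \qed

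\section{Perturbations of the self-similar solution}

From now on we consider the normalized equation \eqref{eq2}, with $c$, $\eta$, $\fn$, $V$ and $u_*$ as in Step 4 above. Constants may depend on these objects. Since $c,\eta>0$, the function $g$ in \eqref{g} and its derivatives decay exponentially.

\subsection{Function spaces}
Let
$$
s=\frac d2+\frac34,\qquad m=s+\frac12,\qquad \norm{f}_{\dot H^r}=\big\lVert|k|^r\widehat f\,\big\rVert_{L^2}.
$$
Since $d/2<s<d/2+1<m$, the elements of $\dot H^s$ are continuous functions defined up to constants, and
\begin{equation}\label{sob}
\norm{\nabla f}_{L^\infty}\leq C\big(\norm{f}_{\dot H^s}+\norm{f}_{\dot H^m}\big).
\end{equation}
Vector fields of the form $z(|x|)\omega$ are called radial, and they are normalized to vanish at the origin. For such a field $z$, for $\varphi\in C_c^\infty(\R^d)$ and for $r\geq s$, a splitting into low and high frequencies gives
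\begin{equation}\label{loc}
\norm{\varphi z}_{H^r}\leq C_{\varphi,r}\big(\norm{z}_{\dot H^s}+\norm{z}_{\dot H^r}\big).
\end{equation}
We also use the following fact. If $f$ is smooth and $|\pd^\beta f|\leq A_\beta(1+|x|)^{-|\beta|}$ for all $|\beta|\geq1$, then
\begin{equation}\label{sym}
\norm{f}_{\dot H^r}\leq C\quad\text{for }r>d/2,
\end{equation}
with $C$ depending only on $d$, $r$ and the $A_\beta$. Indeed, Lemma \ref{l1} applied to $\nabla f$ gives $|\widehat f(k)|\leq C|k|^{-d}$, and $\widehat f$ decays rapidly at infinity. In particular, $\nabla u_*(t)$ and $\pd_tu_*(t)$ belong to these spaces for $t<0$.

Let $X$ be the Hilbert space of pairs $Z=(z,w)\in\dot H^s$, where $z$ is a radial vector field and $w$ is a radial function modulo constants, with
$$
\norm{Z}_X^2=c^2\norm{z}_{\dot H^s}^2+\norm{w}_{\dot H^s}^2 .
$$
The pairs $(\nabla f_0,f_1)$ with radial $f_0,f_1\in C_c^\infty(\R^d)$ are dense in $X$, and
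\begin{equation}\label{sc}
\norm{Z(\lambda\,\cdot)}_X=\lambda^{3/4}\norm{Z}_X .
\end{equation}
For a function $\zeta(t,x)$ and a time interval $I$, we write
$$
[\zeta]=(\nabla\zeta,\pd_t\zeta),\qquad
\tn{\zeta}_I=\sup_{t\in I}\norm{[\zeta](t)}_X+\norm{[\zeta]}_{L^2(I;\dot H^m)} .
$$

\subsection{Linear estimates}
The solution of $L\zeta=\dv G$ on $I=[t_1,t_2]$ is given by
\begin{equation}\label{duh}
\begin{aligned}
\widehat\zeta(t)={}&(g'+\eta g)\big((t-t_1)|k|\big)\,\widehat\zeta(t_1)+\frac{g((t-t_1)|k|)}{|k|}\,\pd_t\widehat\zeta(t_1)\\
&+\int_{t_1}^t\frac{g((t-t')|k|)}{|k|}\,ik\cdot\widehat G(t')\,dt' .
\end{aligned}
\end{equation}
Hence, for some $\gamma_1>0$,
$$
\big|\widehat{[\zeta]}(t,k)\big|\leq Ce^{-\gamma_1|k|(t-t_1)}\big|\widehat{[\zeta]}(t_1,k)\big|+C\int_{t_1}^te^{-\gamma_1|k|(t-t')}|k|\,|\widehat G(t',k)|\,dt' .
$$
The Cauchy--Schwarz and Young inequalities in time give
\begin{equation}\label{free}
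\tn{\zeta}_I\leq C\big(\norm{[\zeta](t_1)}_X+\norm{G}_{L^2(I;\dot H^m)}\big).
\end{equation}
On bounded intervals, the same estimate holds with $H^s$ and $H^m$ in place of $X$ and $\dot H^m$. If $G=0$, then $\norm{[\zeta](t)}_X$ is nonincreasing, and
\begin{equation}\label{smo}
\norm{[\zeta](t)}_{\dot H^r}\leq C_r(t-t_1)^{s-r}\norm{[\zeta](t_1)}_X,\qquad r\geq s .
\end{equation}

Let $I_0=[-1,-1/2]$ and
$$
b(t,x)=\fn'\big(V(|x|/|t|)\big),\qquad t\in I_0 .
$$
This function is smooth, nonnegative and supported in $|x|\leq2$. For radial vector fields $z$ we have $DN(\nabla u_*)z=bz$.

\begin{lem}\label{l3}
Let $r\geq0$, $I=[t_1,t_2]\subset I_0$ and $G\in L^2(I;H^{r+1/2})$. For initial data with $[\zeta](t_1)\in H^r$, the equation $L\zeta-\dv(b\nabla\zeta)=\dv G$ has a unique solution with $[\zeta]\in C(I;H^r)\cap L^2(I;H^{r+1/2})$. Moreover,
$$
\sup_I\norm{[\zeta]}_{H^r}+\norm{[\zeta]}_{L^2(I;H^{r+1/2})}\leq C_r\big(\norm{[\zeta](t_1)}_{H^r}+\norm{G}_{L^2(I;H^{r+1/2})}\big).
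$$
\end{lem}

\begin{proof}
It suffices to prove the estimate, since existence and uniqueness follow from it by Friedrichs regularization. Put $z=\nabla\zeta$, $a=c^2+b$ and $J=(1-\Delta)^{1/2}$. Norms and scalar products without a subscript are those of $L^2$. Multiplying the equation by $\pd_t\zeta$ and by $\Lambda\zeta$, we get
\begin{align*}
\frac12\frac d{dt}\big(\norm{\pd_t\zeta}^2+\langle az,z\rangle\big)+\eta\big\lVert\Lambda^{1/2}\pd_t\zeta\big\rVert^2&=\frac12\langle(\pd_tb)z,z\rangle-\langle G,\nabla\pd_t\zeta\rangle,\\
\frac d{dt}\Big(\langle\pd_t\zeta,\Lambda\zeta\rangle+\frac\eta2\norm{z}^2\Big)+\langle az,\Lambda z\rangle&=\big\lVert\Lambda^{1/2}\pd_t\zeta\big\rVert^2-\langle G,\Lambda z\rangle .
\end{align*}
The operator $\Lambda-J$ is bounded on $L^2$, the commutator $[J^{1/2},b]$ has order $-1/2$, and $b\geq0$. Hence
$$
\langle az,\Lambda z\rangle\geq c^2\big\lVert\Lambda^{1/2}z\big\rVert^2-C\norm{z}^2 .
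$$
We add a small multiple of the second identity to the first one. This gives an energy $\mathcal E$, comparable to $\norm{[\zeta]}^2$, such that
$$
\mathcal E'+C^{-1}\norm{[\zeta]}_{H^{1/2}}^2\leq C\mathcal E+C\norm{G}_{H^{1/2}}^2 .
$$
Gronwall's lemma settles the case $r=0$. For $r>0$, we apply this inequality to $J^r\zeta$. The field $G$ is replaced by $J^rG+[J^r,b]z$, and $\norm{[J^r,b]z}_{H^{1/2}}\leq C\norm{z}_{H^r}$. Gronwall's lemma applies again.
\end{proof}

We now define the linearized evolution over one dyadic step. Given $Z\in X$, let $\zeta^0$ solve $L\zeta^0=0$ on $I_0$ with $[\zeta^0](-1)=Z$. Let $\zeta^1$ be the solution given by Lemma \ref{l3} with zero data and $G=b\nabla\zeta^0$. We set
$$
M_0Z=[\zeta^0]\big(-\tfrac12,\tfrac{\cdot}{2}\big),\qquad MZ=[\zeta^0+\zeta^1]\big(-\tfrac12,\tfrac{\cdot}{2}\big).
$$
By \eqref{loc}, \eqref{free} and Lemma \ref{l3} with $r=s$, the operator $M$ is bounded on $X$. By \eqref{sc}, $\norm{M_0}\leq2^{-3/4}$.

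\begin{lem}\label{l4}
The operator $M-M_0$ is compact on $X$.
\end{lem}

\begin{proof}
Let $Z_j$ tend weakly to $0$ in $X$, and let $\zeta_j^0$, $\zeta_j^1$, $G_j$ be the corresponding functions. For fixed $t>-1$, \eqref{loc}, \eqref{smo} and Rellich's theorem give $G_j(t)\to0$ in $H^m$. The sequence $G_j$ is bounded in $L^\infty(I_0;H^s)$ and in $L^\infty(-3/4,-1/2;H^m)$. By dominated convergence,
$$
G_j\to0\quad\text{in }L^2(I_0;H^s)\quad\text{and in }L^2(-3/4,-1/2;H^m).
$$
Lemma \ref{l3} with $r=s-1/2$ shows that $[\zeta_j^1]\to0$ in $L^2(I_0;H^s)$. We can therefore choose $t_j\in(-3/4,-1/2)$ such that $[\zeta_j^1](t_j)\to0$ in $H^s$. Lemma \ref{l3} on $[t_j,-1/2]$, with $r=s$, gives $[\zeta_j^1](-1/2)\to0$ in $H^s$. Thus $(M-M_0)Z_j\to0$ in $X$.
\end{proof}

By the analytic Fredholm theorem, the spectrum of $M$ in $\{|\lambda|>2^{-3/4}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. We fix $\theta\in(2^{-3/4},1)$ such that the circle $|\lambda|=\theta$ does not meet the spectrum. Let $P_u$ and $P_s$ be the spectral projections associated with the exterior and the interior of this circle. They preserve real elements. The space $X_u=P_uX$ has finite dimension, the restriction $M_u$ of $M$ to $X_u$ is invertible, and
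\begin{equation}\label{dich}
\sum_{j\geq0}\theta^{-j}\norm{M^jP_s}+\sum_{j\geq0}\theta^{j}\norm{M_u^{-j}}<\infty .
\end{equation}

\subsection{A nonlinear estimate}
Fix a radial function $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$.

\begin{lem}\label{l5}
There is $\rho_0>0$ with the following property. Let $I=[-1,t']\subset I_0$, and let $F\in L^2(I;\dot H^m)$ be a radial vector field. Let $\zeta$ be a radial function with $[\zeta]\in C(I;X)\cap L^2(I;\dot H^m)$ and
$$
L\zeta=\dv\Big(\chi\big(N(\nabla u_*+\nabla\zeta)-N(\nabla u_*)\big)+F\Big).
$$
If $\rho:=\norm{[\zeta](-1)}_X+\norm{F}_{L^2(I;\dot H^m)}\leq\rho_0$, then $\tn{\zeta}_I\leq C\rho$. If in addition $t'=-1/2$, then
$$
\norm{[\zeta]\big(-\tfrac12,\tfrac\cdot2\big)-M[\zeta](-1)}_X\leq C\big(\rho^2+\norm{F}_{L^2(I;\dot H^m)}\big).
$$
\end{lem}

\begin{proof}
Write $\chi(N(\nabla u_*+\nabla\zeta)-N(\nabla u_*))=b\nabla\zeta+Q$, and let $z=\chi(\cdot/2)\nabla\zeta$. By Taylor's formula, $Q$ is a smooth function of $(t,x,z)$ which is supported in $|x|\leq4$ and vanishes to second order at $z=0$. The product and composition estimates in $H^m$ \cite[Chapter 2]{BCD} give $\norm{Q}_{H^m}\leq C\norm{z}_{L^\infty}\norm{z}_{H^m}$ when $\norm{z}_{L^\infty}\leq1$. In view of \eqref{loc},
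$$
\norm{Q}_{L^2(I';H^m)}\leq C\,\tn{\zeta}_{I'}^2
$$
on any interval $I'=[-1,t]\subset I$ on which $\tn{\zeta}_{I'}$ is small enough.

Let $\zeta^0$ solve $L\zeta^0=\dv F$ with the same data as $\zeta$. Then $\zeta-\zeta^0$ has zero data and a source in $L^2(I;H^m)$. By \eqref{duh}, it is the solution of Lemma \ref{l3} with $G=b\nabla\zeta^0+Q$. Using \eqref{loc}, \eqref{free} and that lemma, we find
\begin{equation}\label{lq}
\tn{\zeta}_{I'}\leq C\big(\norm{[\zeta](-1)}_X+\norm{F}_{L^2(I';\dot H^m)}+\norm{Q}_{L^2(I';H^m)}\big).
\end{equation}
Thus $\tn{\zeta}_{I'}\leq C\rho+C\,\tn{\zeta}_{I'}^2$. Since the left side is continuous in $t$, the first assertion follows for small $\rho_0$.

For the second assertion, subtract from $\zeta$ the linear solution which defines $M[\zeta](-1)$. The difference has zero data and the same sources $F$ and $Q$. The linear estimate \eqref{lq} applied to it gives the result.
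\end{proof}

\section{Proof of Theorem \ref{t2}}

We construct a solution of \eqref{eq2} on $[-T,0)$ which becomes singular at $t=0$. A translation and the change of time made in Section 2 then give the theorem. Below, $\varepsilon>0$ is small and
$$
T=\varepsilon^4,\qquad t_j=-2^{-j}T\quad(j\geq0).
$$
All constants are independent of $\varepsilon$ and $j$. We proceed in four steps.

\medskip
\textbf{Step 1.} We choose a finite-dimensional family of data. By density, there is a subspace $E\subset X$, consisting of pairs $f=(\nabla f_0,f_1)$ with radial $f_0,f_1\in C_c^\infty(\R^d)$, such that $P_u:E\to X_u$ is an isomorphism. For $f\in E$, let $u$ be the maximal smooth solution of \eqref{eq2} with
\begin{equation}\label{data}
u(t_0)=\chi u_*(t_0)+Tf_0(\cdot/T),\qquad \pd_tu(t_0)=\chi\,\pd_tu_*(t_0)+f_1(\cdot/T).
\end{equation}
These data are radial, smooth and compactly supported. As long as $u$ exists and $t<0$, we put
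$$
\zeta=u-u_*,\qquad Z_j=[\zeta](t_j,|t_j|\,\cdot)\in X .
$$
We have $Z_0=f+Z^T$, where $Z^T=-[(1-\chi)u_*](t_0,T\,\cdot)$. By \eqref{dec}, \eqref{sym} and \eqref{sc},
\begin{equation}\label{zt}
\norm{Z^T}_X\leq CT^{3/4}=C\varepsilon^3 .
\end{equation}

Let $K_j$ be the set of $f\in E$ such that $u$ exists on $[t_0,t_j]$ and
$$
\norm{Z_i}_X\leq\varepsilon\theta^i\quad\text{for }0\leq i\leq j .
$$
For $f\in K_0$ we have $\norm{f}_X\leq2\varepsilon$. All norms on $E$ are equivalent, so for small $\varepsilon$,
\begin{equation}\label{z0}
|\nabla\zeta(t_0,x)|=|\nabla f_0(x/T)|\leq\gamma_0/2,\qquad|x|\leq3 .
\end{equation}
We may also assume that $T\leq1/4$ and that the supports of $f_0(\cdot/T)$ and $f_1(\cdot/T)$ lie in $B_{3/4}$.

\medskip
\textbf{Step 2.} We estimate the solution away from the origin. Let $f\in K_0$. Suppose that $u$ exists on $[t_0,t']$ for some $t'<0$, and that
\begin{equation}\label{boot}
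\norm{\nabla\zeta(t)-\nabla\zeta(t_0)}_{L^\infty}\leq\gamma_0/2,\qquad t_0\leq t\leq t' .
\end{equation}
By \eqref{gap}, \eqref{z0} and \eqref{boot}, the radial derivative of $u$ is at least $V(\xi_2)$ in the region $3|t|\leq|x|\leq3$. Hence
\begin{equation}\label{zone}
N(\nabla u)=N(\nabla u_*)=\omega\quad\text{for }3|t|\leq|x|\leq3 .
\end{equation}
Fix a smooth radial function $\psi$ with $0\leq\psi\leq1$, $\psi=0$ on $B_2$ and $\psi=1$ outside $B_3$. We claim that, for small $\varepsilon$, the field $F=\psi\,(N(\nabla u)-\omega)$ satisfies
\begin{equation}\label{far}
\norm{F(t)}_{\dot H^m}\leq C,\qquad t_0\leq t\leq t',
\end{equation}
with $C$ independent of $f$ and $t'$.

Let $\chi_0=\chi(4\,\cdot)$. We write $u=v+\widetilde v$, where $v$ solves
$$
Lv=\dv\big(\chi_0N(\nabla u)\big),\qquad (v,\pd_tv)(t_0)=\chi_0\,(u,\pd_tu)(t_0).
$$
These data and the field $\chi_0N(\nabla u)$ are supported in $B_1$. They are bounded in $L^1(\R^d)$, because $|N|\leq1$, $u_*$ is locally bounded, and $\pd_tu_*$ has at most a logarithmic singularity.

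By \eqref{duh}, the functions $\pd_x^\beta\nabla v$ and $\pd_x^\beta\nabla\pd_tv$ are obtained from these data and this field through Fourier multipliers. The multipliers satisfy the assumption of Lemma \ref{l1} with some $r\geq0$, uniformly in time. Consequently,
\begin{equation}\label{vfar}
|\pd_x^\beta\nabla v|+|\pd_x^\beta\nabla\pd_tv|\leq C_\beta|x|^{-d},\qquad|x|\geq3/2 .
\end{equation}

By \eqref{zone}, the remaining part satisfies
$$
L\widetilde v=\dv\big((1-\chi_0-\psi)\,\omega+\psi N(\nabla v+\nabla\widetilde v)\big).
$$
Its data are $(1-\chi_0)\chi\,(u_*,\pd_tu_*)(t_0)$, which are bounded in every Sobolev space by \eqref{dec}. The field $(1-\chi_0-\psi)\omega$ is a fixed element of $C_c^\infty(\R^d)$. The function $v$ enters the equation only on $|x|\geq2$, where it is controlled by \eqref{vfar}. The principal matrix $A=c^2I+\psi DN(\nabla v+\nabla\widetilde v)$ is symmetric and bounded, and $A\geq c^2I$.

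Fix an integer $\ell>m+1$ and set
$$
\mathcal E=\sum_{|\beta|\leq\ell}\Big(\big\lVert\pd^\beta\pd_t\widetilde v\big\rVert_{L^2}^2+\big\langle A\,\pd^\beta\nabla\widetilde v,\pd^\beta\nabla\widetilde v\big\rangle\Big).
$$
The usual $H^\ell$ energy estimate, in which the damping term has a favorable sign, gives $\mathcal E'\leq\Phi(\mathcal E)$. Here $\Phi$ is a continuous increasing function which does not depend on $\varepsilon$, $f$ or $t'$. The initial value of $\mathcal E$ is bounded, and the time interval has length at most $T$. So $\mathcal E$ remains bounded if $\varepsilon$ is small. Together with \eqref{vfar}, this bounds $\psi N(\nabla u)$ in $H^\ell$. Since $\psi\omega\in\dot H^m$ by \eqref{sym}, we obtain \eqref{far}.

\medskip
\textbf{Step 3.} We prove the following statement for small $\varepsilon$. If $f\in K_j$, then $u$ exists on $[t_0,t_{j+1}]$, and
\begin{equation}\label{step}
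\int_{t_i}^{t_{i+1}}\norm{\nabla[\zeta](t)}_{L^\infty}dt\leq C\varepsilon\theta^i,\qquad
\norm{Z_{i+1}-MZ_i}_X\leq C\varepsilon^2\theta^i,\qquad0\leq i\leq j .
\end{equation}

Let $t'\leq t_{j+1}$ be such that $u$ exists on $[t_0,t']$ and \eqref{boot} holds. Let $i\leq j$ with $t_i<t'$. By \eqref{zone}, and since $N(\nabla u_*)=\omega$ for $|x|\geq3|t|$, we have
$$
N(\nabla u)-N(\nabla u_*)=\chi(x/|t_i|)\big(N(\nabla u)-N(\nabla u_*)\big)+F
$$
for $t_i\leq t\leq\min(t',t_{i+1})$. The field $\nabla u_*$ is homogeneous of degree zero. Therefore the function $|t_i|^{-1}\zeta(|t_i|t,|t_i|x)$ satisfies the equation of Lemma \ref{l5}, with initial value $Z_i$ and with the source $F_i(t,x)=F(|t_i|t,|t_i|x)$. By \eqref{far},
$$
\norm{F_i(t)}_{\dot H^m}\leq C|t_i|^{5/4}\leq C\varepsilon^4\theta^i .
$$
Lemma \ref{l5} thus applies with $\rho\leq C\varepsilon\theta^i$. The integral in \eqref{step} is invariant under scaling. Using \eqref{sob}, we obtain the first bound in \eqref{step}, with the integration stopped at $t'$. Summation over $i$ gives
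$$
\int_{t_0}^{t'}\norm{\nabla[\zeta](t)}_{L^\infty}dt\leq C\varepsilon .
$$

Since $\pd_t\nabla\zeta$ is a component of $\nabla[\zeta]$, the left side of \eqref{boot} is at most $C\varepsilon$. This is less than $\gamma_0/4$ for small $\varepsilon$. By continuity, \eqref{boot} therefore holds as long as $u$ exists and $t\leq t_{j+1}$. The function $\nabla[u_*]$ is bounded on $[t_0,t_{j+1}]\times\R^d$, so Proposition \ref{p0} shows that $u$ exists on $[t_0,t_{j+1}]$. The second bound in \eqref{step} is now the second assertion of Lemma \ref{l5}.

\medskip
\textbf{Step 4.} We select the data. The set $K_0$ is compact. By Step 3, Proposition \ref{p0} and induction, every $K_j$ is compact, and the map
$$
R_j:K_j\to X,\qquad R_j(f)=Z_{j+1}-MZ_j,
$$
is continuous. By \eqref{step} and Tietze's theorem, $P_uR_j$ extends to a continuous map $r_j:E\to X_u$ with $\norm{r_j}_X\leq C\varepsilon^2\theta^j$. If $K_j$ is empty, we take $r_j=0$.

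Consider the equation
\begin{equation}\label{fix}
P_uf=-P_uZ^T-\sum_{i\geq0}M_u^{-i-1}r_i(f),\qquad f\in E .
\end{equation}
By \eqref{dich} and \eqref{zt}, its right side is continuous and bounded by $C\varepsilon^2$. Since $P_u:E\to X_u$ is an isomorphism, Brouwer's theorem provides a solution $f$ with $\norm{f}_X\leq C\varepsilon^2$. Then $\norm{Z_0}_X\leq C\varepsilon^2$, so $f\in K_0$ for small $\varepsilon$.

Suppose that $f\in K_j$. Then $r_i(f)=P_uR_i(f)$ for $i\leq j$, and \eqref{fix} yields
$$
P_uZ_{j+1}=-\sum_{i>j}M_u^{\,j-i}r_i(f),\qquad
P_sZ_{j+1}=M^{j+1}P_sZ_0+\sum_{i=0}^jM^{j-i}P_sR_i(f).
$$
From \eqref{dich} and \eqref{step} we deduce $\norm{Z_{j+1}}_X\leq C\varepsilon^2\theta^{j+1}$, with $C$ independent of $j$. For small $\varepsilon$, this gives $f\in K_{j+1}$. Hence $f$ belongs to every $K_j$, and the solution with data \eqref{data} exists on $[-T,0)$.

By \eqref{step}, the function $\norm{\pd_t\nabla\zeta(t)}_{L^\infty}$ is integrable on $(-T,0)$. Each field $\nabla\zeta(t)$ is bounded and continuous, and vanishes at the origin. Therefore
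$$
\nabla\zeta(t,x)=\nabla u(t,x)-V(|x|/|t|)\,\omega
$$
converges uniformly, as $t\uparrow0$, to a field with the same three properties. This gives the boundedness of $\nabla u$ and the form of its limit.

Finally, $\nabla u(t,0)=0$, whereas $|\nabla u(t,x)|$ tends to $V(3)>0$ on the spheres $|x|=3|t|$. It follows that
$$
\liminf_{t\uparrow0}\,|t|\,\norm{\nabla^2u(t)}_{L^\infty}\geq V(3)/3>0 .
$$
Thus $u$ cannot be continued as a smooth solution to $t=0$, and Theorem \ref{t2} is proved. \qed

\end{document}
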